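\documentclass{amsart}
\usepackage{amssymb,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\g}{\mathring{\gamma}}
\newcommand{\vt}{\vartheta}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ls}{\lesssim}
\allowdisplaybreaks

\begin{document}

\title[Unique continuation with critical lower-order terms]{Unique continuation from infinity for linear waves with critical lower-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unique continuation from null infinity for $\Box_g+a^\alpha\partial_\alpha+V$ on asymptotically flat space-times, with optimal decay exponents for the coefficients. Near spatial infinity we assume $V=O(r^{-2})$, without smallness, and $a=O(r^{-1-\eta})$ for some $\eta>0$. The theorems of Alexakis, Schlue and Shao require $V=O(r^{-2-\eta})$ and $a=O(r^{-3/2})$, and our backgrounds include all of theirs. Counterexamples show that neither exponent can be improved. We also show that in Minkowski space-time $\R^{3+1}$, vanishing on less than half of null infinity does not suffice.
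\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the wave equation
\begin{equation}\label{wave}
\Box_g\phi+a^\alpha\partial_\alpha\phi+V\phi=0
\end{equation}
on an asymptotically flat space-time. Suppose that $\phi$ vanishes to infinite order on parts of the null infinities $\mc I^\pm$ adjacent to spatial infinity $\iota^0$. We determine the powers at which $a$ and $V$ must decay for this to force $\phi$ to vanish near those parts.

\subsection{Unique Continuation from Infinity}

\subsubsection{Wave Equations}
Alexakis, Schlue and Shao \cite{ASS} proved uniqueness in two settings. On perturbations of Minkowski space-time, they assume vanishing on slightly more than half of $\mc I^\pm$. On space-times of positive mass, arbitrarily small parts are enough. In both cases they need $V=O(r^{-2-\eta})$ and $a=O(r^{-3/2})$ near $\iota^0$. The exponent $3/2$ comes from the pseudo-convexity of their foliation, which degenerates like $r^{-1}$ and so controls tangential derivatives only with a loss of $r^{1/2}$. Their estimates were applied to the Einstein equations in \cite{ASc,To}.

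In exact Minkowski space-time, with $a=0$ and $V=O(r^{-2-\eta})$, Alexakis and Shao \cite{AS} need only half of $\mc I^\pm$, and only finite-order vanishing for globally regular solutions. Both \cite{ASS} and \cite{AS} expect, but do not prove, that less than half is insufficient; for non-uniqueness in related settings, see \cite{AB95,GS}. We know of no later improvement of the decay exponents.

\subsubsection{Elliptic Equations}
For static solutions, the Kelvin transform turns the question into strong unique continuation at a point. There, potentials $V=O(r^{-2})$ of any size are allowed \cite{Pan,Reg}. First-order terms $a=O(r^{-1})$ are allowed if they are small \cite{Reg}, but not in general \cite{AB94,Wo}. We show that the same two exponents govern the wave equation.

\section{Results and Discussion}

\subsection{The Backgrounds}

Let $n\ge2$. We use coordinates $u<0<v$ and $y\in\Sph^{n-1}$, and set
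\[ r_*=v-u,\qquad f=(-uv)^{-1},\qquad \mc D_\omega=\{f<\omega\}. \]
The boundary $f=0$ consists of $\iota^0$ and the parts $\{u<0\}$ of $\mc I^+$ and $\{v>0\}$ of $\mc I^-$. Define $s,\tau,R$ by
\[ -u=e^{s-\tau},\quad v=e^{s+\tau},\quad R=\cosh\tau,\qquad\text{so that}\quad f=e^{-2s},\quad r_*=2e^sR. \]
Let $\g$ and $\Delta$ be the round metric and its Laplacian. Let $\Omega_A$ run over the standard rotation fields, so that $\sum\Omega_A^2=\Delta$. We differentiate with
\[ X_0=\partial_\tau=v\partial_v-u\partial_u,\qquad X_1=\partial_s=v\partial_v+u\partial_u,\qquad X_A=R^{-1}\Omega_A, \]
and write $X\phi=(X_\alpha\phi)_\alpha$ and $\sn\phi=(X_A\phi)_A$. Thus $f^{1/2}|X\phi|$ is the size of the gradient in a unit frame adapted to $f$. The pseudo-convexity is measured by one of the functions
\[ (\mathbf M_0)\quad \Psi=\frac{2\epsilon}{r_*},\ \ \epsilon>0,\qquad\qquad(\mathbf M_+)\quad \Psi=\frac{2m\log r_*}{r_*},\ \ m>0. \]

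\begin{definition}\label{adm}
A smooth metric on $\mc D_\omega$ is \emph{admissible} if
\[ g=K\bigl[-4\,du\,dv+(1-2\Psi)r_*^2\g+4f^{-1}e\bigr], \]
where, for some $C,\eta>0$, the function $K$ and the components $e_{\alpha\beta}=e(X_\alpha,X_\beta)$ satisfy
\begin{gather*}
|\log K|\le C,\qquad |XK|+|\Omega e_{AB}|\le Cf^\eta,\\
|e_{\alpha\beta}|+|\partial_se_{\alpha\beta}|+|\partial_\tau e_{\alpha\beta}|+|\Omega e_{0\beta}|+|\Omega e_{1\beta}|\le\delta\Psi.
\end{gather*}
Here $\delta>0$ is a small constant depending only on $n$.
\end{definition}

Minkowski space-time is of type $(\mathbf M_0)$ in the coordinates
\begin{equation}\label{mink}
u=\tfrac12(t-r)-\epsilon,\qquad v=\tfrac12(t+r)+\epsilon.
\end{equation}
Schwarzschild space-time is of type $(\mathbf M_+)$, with $r_*$ a Regge--Wheeler coordinate. The additive constant in $r_*$ is free, so the relevant parts of $\mc I^\pm$ can be arbitrarily small. All metrics considered in \cite{ASS}, including the Kerr metrics, are admissible for small $\omega$; see Appendix \ref{app}. Type $(\mathbf M_+)$ also allows a radiative term $e_{AB}=C_{AB}(u,y)/r_*$ with $C,u\partial_uC,\Omega C$ bounded, which \cite{ASS} excludes.

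\subsection{The Uniqueness Theorems}

\begin{theorem}\label{main}
Let $g$ be admissible. Suppose $\phi\in\mc C^2(\mc D_\omega;\R^d)$ satisfies, for some $C,\eta>0$,
\begin{equation}\label{ineq}
|\Box_g\phi|\le Cf\,\bigl(|\phi|+f^\eta|X\phi|\bigr),
\end{equation}
and
\begin{equation}\label{van}
\int_{\mc D_\omega}f^{-N}\bigl(|\phi|^2+|X\phi|^2\bigr)\,dV_g<\infty\qquad\text{for all }N\in\mathbb N.
\end{equation}
Then $\phi\equiv0$ in $\mc D_{\omega'}$ for some $\omega'>0$.
\end{theorem}

\begin{rmk}
A solution of \eqref{wave} satisfies \eqref{ineq} if
\[ a^u=O(v^{-1}f^\eta),\quad a^v=O(|u|^{-1}f^\eta),\quad a^I=O(r_*^{-1}f^{\frac12+\eta}),\quad V=O(f), \]
where $I$ refers to coordinates on the sphere. Theorems 2.3 and 2.5 of \cite{ASS} require $r^{-1/2}$ in place of $f^\eta$ in the first three conditions, and $f^{1+\eta}$ in the last. Since $r^{-1/2}\ls f^{1/4}$, and since their vanishing assumption implies \eqref{van}, Theorem \ref{main} contains both. We do not revisit their theorems on bounded potentials.
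\end{rmk}

In Minkowski space-time, the critical potential can also be treated with exactly half of null infinity.

\begin{theorem}\label{half}
Take the Minkowski metric, with $\epsilon=0$ in \eqref{mink}. If $\phi\in\mc C^2(\mc D_\omega;\R^d)$ satisfies $|\Box\phi|\le Cf|\phi|$ and \eqref{van}, then $\phi\equiv0$ in $\mc D_\omega$.
\end{theorem}

\subsection{Optimality}

Call a smooth function $\phi$ on $\mc D_\omega$ a \emph{counterexample} if $|\phi|+|X\phi|=O(r^{-N})$ for all $N$, but $\phi$ vanishes identically on no $\mc D_{\omega'}$.

\begin{theorem}\label{sharp}
On Minkowski space-time (with $\epsilon\ge0$) and on Schwarzschild space-time, for small $\omega$:
\begin{enumerate}
\item[(a)] For each positive, increasing, unbounded function $\Theta$, there is a real counterexample with $|\Box_g\phi|\le C\,\Theta(1/f)f|\phi|$.
\item[(b)] There is a complex counterexample with $|\Box_g\phi|\le Cf|X\phi|$.
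\end{enumerate}
On Minkowski space-time $\R^{3+1}$, with any $\epsilon<0$ in \eqref{mink}:
\begin{enumerate}
\item[(c)] There is a real counterexample which solves \eqref{wave} with smooth coefficients $a,V$ that are $O(r^{-N})$ for all $N$. There is also an $\R^5$-valued one with $|\Box\phi|\le C_Nr^{-N}|\phi|$ for all $N$.
\end{enumerate}
\end{theorem}

\begin{rmk}
By (a) and (b), the bound on the potential in \eqref{ineq} cannot be relaxed by an unbounded factor, and $\eta=0$ is not allowed. By (c) and Theorem \ref{half}, uniqueness for systems $|\Box\phi|\le Cf|\phi|$ on $\R^{3+1}$ holds if and only if $\epsilon\ge0$. We leave open whether one may take $\eta=0$ with a \emph{small} constant on the gradient term, and which first-order terms are allowed when $\epsilon=0$.
\end{rmk}

\subsection{Discussion of the Ideas}

We use the foliation by level sets of $f$ from \cite{ASS}. From the elliptic theory \cite{Ho,Reg} we take the half-integer exponents and the two-step scheme, which first upgrades infinite-order vanishing to much faster decay and then applies a convex weight. Without ellipticity, three further ideas are needed.
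\begin{itemize}
\item \emph{A spectral gap.} In Minkowski space-time the level sets of $f$ are de Sitter spaces, whose wave operator has widely spaced eigenvalues. This is what absorbs a critical potential.
\item \emph{The perturbation.} Changing the metric destroys the gap at frequencies above $\Psi^{-1}$. We use the model only below that frequency, and pseudo-convexity above it.
\item \emph{Tangential rays.} The weak pseudo-convexity matters only for rays that are nearly tangent to the level sets. For these the Carleman multiplier is itself small. Separating them from the other rays recovers almost all of the lost factor $r^{1/2}$.
\end{itemize}

\subsection{Outline of the Paper}
Section \ref{sec:model} treats the model operator, and Section \ref{sec:carl} proves two Carleman estimates. Theorems \ref{main} and \ref{half} follow in Section \ref{sec:proof}, and Theorem \ref{sharp} is proved in Section \ref{sec:ex}. Throughout, we may assume $\eta\le\frac14$. We fix $\gamma>0$ with $1/\gamma$ an integer, $1/\gamma\ge\max(100,12/\eta)$, and put $\beta=\frac12-\gamma$.

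\section{The Model Space-time}\label{sec:model}

For the flat metric $-4\,du\,dv+r_*^2\g=4f^{-1}(ds^2-d\tau^2+R^2\g)$, we have
\begin{equation}\label{P0}
4f^{-1}r_*^{\frac{n-1}2}\,\Box\,r_*^{-\frac{n-1}2}=P_0:=\partial_s^2-\partial_\tau^2+R^{-2}\bigl(\Delta-\tfrac{(n-1)(n-3)}4\bigr).
\end{equation}
On spherical harmonics of degree $l$, $P_0=\partial_s^2+H_l$, where
\[ H_l=-\partial_\tau^2-\nu(\nu+1)R^{-2},\qquad \nu=l+\tfrac{n-3}2. \]
This is the P\"oschl--Teller operator. Its spectrum on $L^2(\R)$ consists of $[0,\infty)$ and the eigenvalues $-(\nu-j)^2$, for integers $0\le j<\nu$; see \cite[\S23]{LL}.

Let $\lambda\in\frac n2+\mathbb Z$ be large, let $|\lambda'-\lambda|\le\frac{1-\gamma}2$ and $\xi\in\R$, and put
\begin{gather*}
\zeta=\lambda'-i\xi,\qquad \Lambda=\lambda(1+|\xi|),\qquad G=(H_l+\zeta^2)^{-1},\\
\mu=L/R,\qquad L=(1+l(l+n-2))^{1/2}.
\end{gather*}

\begin{lemma}\label{ode}
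The following estimates hold in $L^2(\R_\tau)$, uniformly in $\lambda,\lambda',\xi,l$.
\begin{enumerate}
\item[(a)] If $\varpi=\min(1,R/R_*)^\beta$ for any constant $R_*\ge1$, then $\Lambda\|\varpi GF\|\ls\|\varpi F\|$.
\item[(b)] If $\|\rho\|_{L^2}+\|\rho\|_{L^\infty}\ls1$, then $\lambda\|GF\|\ls\|\rho^{-1}(\lambda/\mu)^{1/2}F\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=GF$. For positive $\kappa\in\frac{n-3}2+\mathbb Z$, we have $|\zeta-\kappa|\gtrsim1+|\xi|$ and $|\zeta+\kappa|\ge\lambda'$. For real $\kappa$, we have $|\zeta+i\kappa||\zeta-i\kappa|\ge\lambda'|\zeta|$. Hence, by the spectral theorem,
\begin{equation}\label{gap}
\Lambda\|U\|\ls\|F\|.
\end{equation}
Note that $|\zeta|\le2\Lambda$. On a unit interval $J$ where $\mu\ls\Lambda$, we therefore have $|U''|\ls\Lambda^2|U|+|F|$, and interpolation gives
\begin{equation}\label{loc}
\|U'\|_{L^2(J)}\ls\Lambda\|U\|_{L^2(J)}+\|F\|_{L^2(J)}.
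\end{equation}

\emph{The oscillatory region.} Suppose $\{\mu\ge10\Lambda\}$ is not empty. On the interval $\{\mu\ge3\Lambda\}$, the function $q=\mu^2-\operatorname{Re}\zeta^2$ satisfies $q\simeq\mu^2$ and $|q'|+|q''|\ls q$. Also $|U''+qU|\ls|F|+\Lambda|U|$. With $y_1=q^{1/4}U$ and $y_2=q^{-1/2}y_1'$, we get
\[ y_1'=q^{1/2}y_2,\qquad y_2'=-q^{1/2}y_1+O\bigl(\mu^{-1/2}(|F|+\Lambda|U|)\bigr). \]
Since $\int\mu^{-1}\ls\Lambda^{-1}$ over this interval, \eqref{gap} shows that $E=(|y_1|^2+|y_2|^2)^{1/2}$ varies there by $O(\Lambda^{-1/2}\|F\|)$. On a unit interval where $3\Lambda\le\mu\le10\Lambda$, \eqref{gap} and \eqref{loc} give a point with $E\ls\Lambda^{-1/2}\|F\|$. So $\mu^{1/2}|U|\ls\Lambda^{-1/2}\|F\|$ on $\{\mu\ge10\Lambda\}$. As $G$ equals its transpose, duality and \eqref{gap} yield
\begin{equation}\label{dual}
\Lambda\|GF\|\ls\|F\|_{L^2(\mu\le10\Lambda)}+\|(\Lambda/\mu)^{1/2}F\|_{L^1(\mu\ge10\Lambda)}.
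\end{equation}
Part (b) follows by Cauchy--Schwarz, since $\lambda\le\Lambda$.

Put $R_1=\max(1,L/\Lambda)$. Since $\beta<\frac12$, \eqref{dual} gives $\Lambda\|U\|\ls\|\min(1,R/R_1)^\beta F\|$. Therefore
\begin{equation}\label{inner}
\Lambda\varpi(R_1)\|U\|\ls\|\varpi F\|.
\end{equation}
This proves (a) on $\{R\le2AR_1\}$, for any fixed $A$.

\emph{The outer region.} Let $\tilde U=\chi(R/AR_1)U$, where $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. By \eqref{loc} and \eqref{inner}, $a:=\|\varpi(H_l+\zeta^2)\tilde U\|\le C_A\|\varpi F\|$. On the support of $\tilde U$ we have $\mu\le\Lambda/A$. Put $x=\|\varpi\tilde U\|$ and $x'=\|\varpi\tilde U'\|$. Pair the equation with $\varpi^2\tilde U$, and use $|(\varpi^2)'|\le\varpi^2$. The imaginary and real parts give
\[ 2\lambda'|\xi|x\le a+x',\qquad x'^2+\lambda'^2x^2\le(\xi^2+\Lambda^2A^{-2}+C)x^2+ax+xx'. \]
Together these imply $\Lambda x\ls a+(\lambda^{-1}+A^{-1})\Lambda x$, with a constant independent of $A$. Taking $A$ large proves (a).
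\end{proof}

\section{Carleman Estimates}\label{sec:carl}

\subsubsection*{Preliminaries}
We work on $\{s>s_0\}$, with $s_0$ large, and with the measure $ds\,d\tau\,dy$, for which each $X_\alpha$ is skew-adjoint. Consider
\begin{equation}\label{P}
P=\partial_s^2-\partial_\tau^2+R^{-2}\Delta+X_\alpha k^{\alpha\beta}X_\beta,
\end{equation}
where $k$ is smooth, real and symmetric, and
\begin{gather}
|k|+|\partial_sk|+|\partial_\tau k|\ls\Psi,\qquad|\Omega k|\ls e^{-\eta s},\label{k1}\\
-\partial_sk^{\alpha\beta}\xi_\alpha\xi_\beta\ge\Psi\sum_A\xi_A^2-C_n\delta\Psi|\xi|^2,\qquad|k^{1\beta}|+|Xk^{1\beta}|\le C_n\delta\Psi.\label{k2}
\end{gather}
With $\Psi_0(s)=\Psi(s,0)$, both choices of $\Psi$ decrease in $s$ and $|\tau|$, and satisfy
\[ \Psi_0/R\le\Psi\le\Psi_0,\qquad|\partial_s\Psi|,|\partial_\tau\Psi|\le\Psi,\qquad e^{-s}\ls\Psi_0\ls se^{-s}. \]

In this section functions are real-valued. \emph{We write $|z|$ for the $L^2(\Sph^{n-1})$-norm of $z$}, so that $|z|$ is a function of $(s,\tau)$. Products are inner products on the sphere, $\int$ is over $(s,\tau)$, and $\|z\|^2=\int|z|^2$. Given a large $\lambda$, we put
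\[ \mc A=P+\lambda^2,\qquad|Dz|^2=|Xz|^2+\lambda^2|z|^2. \]

\subsubsection*{The Main Estimates}
For constant $\lambda$, define $\mc P=\mc A-2\lambda\partial_s$ and
\[ \vt=\lambda\Psi_0(s),\quad R_*=\vt^{-1+20\gamma},\quad\varpi=\min(1,R/R_*)^\beta,\quad W=\vt^\gamma\min(1,\vt R)^\beta. \]
For $\vt\le1$, we have $|\partial_s\log\varpi|\le\beta$ and $|\partial_s\log W|\le\frac12$, as well as $e^{-\eta s}\ls\vt^\eta$ and
\begin{equation}\label{K0}
(\lambda\Psi)^{1/2}\le\vt^{1/2}\le W\le\varpi\le\vt^{-11\gamma}W.
\end{equation}

\begin{proposition}\label{carl1}
Suppose $k^{00}=0$. There are $\vt_0,\lambda_0>0$ such that, for all $\lambda\in\frac n2+\mathbb Z$ with $\lambda\ge\lambda_0$, and all $w\in\mc C_c^\infty(\{\vt<\vt_0\})$,
\[ \lambda\|\varpi w\|+\|WDw\|\ls\|\varpi\mc Pw\|. \]
\end{proposition}

\begin{proposition}\label{carl2}
Suppose $k^{11}=0$. Let $h=Me^{(1-\eta)s}$ with $M\ge1$, and let $\lambda=h'(s)$. Then, uniformly in $M$ and $w\in\mc C_c^\infty(\{s>s_0\})$,
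\[ \|\lambda^{3/2}w\|+\|e^{-\eta s/2}Xw\|\ls\|e^hPe^{-h}w\|. \]
\end{proposition}

\subsection{Proof of the Estimates I: Multipliers}

Let $d=d(s,\tau)$, $c=c(\tau)$ and $p=p(\tau)$. Suppose that $d,Xd$ and $c,c',c'',c'''$ are $O(\rho^2)$ for some weight $\rho$. Integration by parts and \eqref{k1} give
\begin{align}
\langle\mc Az,dz\rangle&=\int d\,\bigl(|z_\tau|^2+\lambda^2|z|^2-|z_s|^2-|\sn z|^2\bigr)\notag\\
&\qquad+O\Bigl(\int\rho^2\bigl(|z||Xz|+\Psi|Xz|^2\bigr)\Bigr),\label{I1}\\
\langle\mc Az,cz_\tau-\tfrac12c'z\rangle&=\int(c'-c\tanh\tau)|\sn z|^2\notag\\
&\qquad+O\Bigl(\int\rho^2\bigl(|z_s|^2+\lambda^2|z|^2+\Psi|Xz|^2\bigr)\Bigr),\label{I2}\\
-\langle\mc Az,pz_s\rangle&=-\int\bigl(p'z_\tau z_s+\tfrac12p\,\partial_sk^{\alpha\beta}X_\alpha zX_\beta z\bigr)+O\Bigl(\int|p'|\Psi|Xz|^2\Bigr).\label{I3}
\end{align}
In \eqref{I1} and \eqref{I2}, $\lambda$ may depend on $s$; in \eqref{I3} it is constant. If $|X\rho|\ls\rho$, then \eqref{I1} with $d=\rho^2$ gives
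\begin{equation}\label{ell}
\|\rho Dz\|^2\ls\|\rho\sn z\|^2+\|\rho z_s\|^2+\int\rho^2|z||\mc Az|.
\end{equation}
For $\lambda$ and $s_0$ large, the constant is absolute. By Young's inequality, $\mc A$ may be replaced by $\mc P$ in \eqref{ell}.

Until Section \ref{sec:end}, $\lambda$ is constant and $k^{00}=0$. All functions vanish for $s\le s_1$, where $\vt(s_1)=\vt_0$. They have bounded support in $\tau$ and decay as $s\to\infty$. We collect the harmless terms in
\[ \mc S(z)=|\mc Pz|+|z|+\vt^\eta|Dz|, \]
and, for $w$ as in Proposition \ref{carl1}, we put
\[ \mc F=\|\varpi\mc S(w)\|,\qquad\mc N=\mc F+\lambda\|\varpi w\|+\|WDw\|,\qquad Y=\lambda^{1/2}\|\Psi^{1/2}\sn w\|. \]

\begin{lemma}\label{BI}
Let $\rho=\rho(s)>0$ satisfy $|\rho'|\le3\rho$ and $|\rho''|\le12\rho$. Put $\fm=\lambda\rho|z_s|+\lambda|\rho'||z|+\rho|z|$. Then, with $C_0$ independent of $\rho$,
\begin{equation}\label{B}
\|\fm\|^2+\lambda\|\rho\Psi^{1/2}Dz\|^2\le C_0\lambda^2\|\rho'z\|^2+C_0\int\rho\,\mc S(z)\,\fm.
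\end{equation}
Moreover, for every constant $\bar R\ge1$,
\begin{equation}\label{In}
\|\rho\sn z\|^2\ls\bar R\|\rho\sn z\|_{R\ge\bar R}^2+\int\rho^2\min(R,\bar R)\bigl(\mc S(z)+\lambda|z_s|+\lambda|z|\bigr)|Dz|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{I3} with $p=1$, and by \eqref{k2},
\[ 2\lambda^2\|z_s\|^2+\frac\lambda2\int\Psi\bigl(|\sn z|^2-C_n\delta|Xz|^2\bigr)\le\lambda\int|\mc Pz||z_s|. \]
Since $\delta$ is small and $\lambda\Psi\le1$, \eqref{ell} with weight $\Psi^{1/2}$ turns this into
\[ \lambda^2\|z_s\|^2+\lambda\|\Psi^{1/2}Dz\|^2\ls\int|\mc Pz|\bigl(\lambda|z_s|+|z|\bigr). \]
Apply this to $\rho z$. We have $|\mc P(\rho z)|\ls\rho\mc S(z)+\rho|z_s|+\lambda|\rho'||z|$. The last two terms contribute $O(\lambda^{-1}\|\fm\|^2+\lambda\|\rho'z\|\|\fm\|)$, and \eqref{B} follows.

For \eqref{In}, apply \eqref{I2} to $\rho z$ with $c=\chi(R/\bar R)\,R\arctan(\sinh\tau)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $c$ and its derivatives are $O(\min(R,\bar R))$. Also $c'-c\tanh\tau=R\,(c/R)'$ equals $1$ for $R\le\bar R$.
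\end{proof}

\begin{lemma}\label{out}
We have $\lambda\|Ww_s\|+\|WDw\|\ls\mc F+\lambda\|\varpi w\|+Y$.
\end{lemma}

\begin{proof}
First let $z$ be supported in $|s-t|\le1$. Put $\theta=\vt(t)$ and
\[ p=\theta^{2\gamma}\Bigl(\frac{\theta R}{1+\theta R}\Bigr)^{2\beta}\simeq W^2,\qquad\tilde\beta=\frac\beta{1+\theta R},\qquad c=-\beta p\tanh\tau, \]
so that $p'=2\tilde\beta p\tanh\tau$. Pair $\mc Pz$ with $-\lambda pz_s+cz_\tau-\frac12c'z$. By \eqref{I2} and \eqref{I3},
\[ \int p\Bigl[2\lambda^2|z_s|^2+2(\beta-\tilde\beta)\tanh\tau\,\lambda z_sz_\tau+\bigl(\beta(1-2\tilde\beta)-R^{-2}\bigr)|\sn z|^2\Bigr]\ls\mc E, \]
where $\mc E=\int p\,[\mc S(z)(|Dz|+\lambda|z_s|)+|z_s|^2+\lambda^2|z|^2]$. The middle term in the bracket is at least $-\lambda^2|z_s|^2-(\beta-\tilde\beta)^2|z_\tau|^2$. By \eqref{I1} with $d=(\beta-\tilde\beta)^2p$, we may replace $|z_\tau|^2$ here by $|\sn z|^2$ at a cost $O(\mc E)$. Now $(\beta-\tilde\beta)^2\le\beta(\frac12-\tilde\beta)$, so
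\[ \beta(1-2\tilde\beta)-(\beta-\tilde\beta)^2\ge\beta(\tfrac12-\tilde\beta)\ge\beta\gamma. \]
Finally, $pR^{-2}\le\theta/R\ls\lambda\Psi$. Using \eqref{ell} and absorbing, we find
\[ \lambda\|Wz_s\|+\|WDz\|\ls\|W\mc S(z)\|+\lambda\|Wz\|+\lambda^{1/2}\|\Psi^{1/2}\sn z\|. \]
Sum the squares over a unit-scale partition of unity in $s$. The commutator terms are $O(\lambda\|Ww\|+\|Ww_s\|)$, and the second is absorbed for large $\lambda$.
\end{proof}

\subsection{Proof of the Estimates II: The Zeroth-order Term}

\begin{lemma}\label{mod}
We have $\lambda\|\varpi w\|\ls\mc F+\lambda^{1/2}\|\Psi^{1/2}Dw\|$.
\end{lemma}

\begin{proof}
Let $\mc P_0=e^{\lambda s}P_0e^{-\lambda s}$. Since $k^{00}=0$, we can move $\partial_\tau$ to the inside in each term of $X_\alpha k^{\alpha\beta}X_\beta w$. This gives
\[ \mc P_0w=F+\partial_sE_1+\sum_AX_AE_A,\qquad|F|\ls\mc S(w),\quad|E|\ls\Psi|Xw|. \]
Project on spherical harmonics of degree $l$; the projection commutes with each $X_\alpha$. Let $\mu$ be as in Section \ref{sec:model}. Let $\chi$ be a smooth function of $\mu\Psi$, equal to $1$ for $\mu\Psi\le1$ and to $0$ for $\mu\Psi\ge2$. Since $\lambda\Psi\le1$,
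\[ \lambda\|(1-\chi)w_l\|\le\lambda\|\Psi\mu w_l\|\ls\lambda^{1/2}\|\Psi^{1/2}Dw_l\|. \]
The derivatives of $\chi$ are bounded and supported where $\mu\Psi\simeq1$. Hence
\[ \mc P_0(\chi w_l)=\chi F_l+\partial_s(\chi E_{1,l})+Z,\qquad|Z|\ls\mathbf 1_{\mu\Psi\le2}\,\mu\Psi\bigl(|Dw_l|+\Psi^{-1}|E_l|\bigr). \]

Cut $\chi F_l$, $\chi E_{1,l}$ and $Z$ into pieces supported in unit intervals $t\le s\le t+1$. After a Fourier transform in $s$, $\mc P_0^{-1}$ is the operator $G$ of Lemma \ref{ode}. It is holomorphic and bounded in the strip $|\lambda'-\lambda|\le\frac{1-\gamma}2$. Shifting the contour, we may therefore insert the weight $e^{(1-\gamma)|s-t|/2}$ on the left when we apply Lemma \ref{ode} to a piece.

For the first two sources use part (a), with $R_*=R_*(t)$. The factor $1+|\xi|$ in $\Lambda$ pays for $\partial_s$. For $Z$ use part (b), with $\rho^2=\mu\Psi(t,\cdot)$ where this is at most $2e$, and $\rho=0$ elsewhere. Then $\|\rho\|_{L^2}\ls1$, because $R\mu\Psi$ decreases in $|\tau|$. Also $\rho^{-1}(\lambda/\mu)^{1/2}\mu\Psi\simeq(\lambda\Psi)^{1/2}$.

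Since $\varpi\le1$ and $|\partial_s\log\varpi|\le\beta<\frac{1-\gamma}2$, Schur's test sums the pieces:
\[ \lambda\|\varpi\chi w_l\|\ls\|\varpi F_l\|+\|\varpi E_l\|+\lambda^{1/2}\|\Psi^{1/2}Dw_l\|+\lambda^{1/2}\|\Psi^{-1/2}E_l\|. \]
Now square and sum in $l$.
\end{proof}

\subsection{Proof of the Estimates III: The Angular Derivatives}

\begin{lemma}\label{ang}
There is a constant $C_1$ such that for every $\kappa>0$,
\[ Y^2\le C_1\kappa^2\lambda^2\|\varpi w\|^2+C_\kappa\bigl(\mc F^2+\vt_0^\gamma\mc N^2\bigr). \]
\end{lemma}

\begin{proof}
In this proof, the constants in $\ls$ may depend on $\kappa$.

\emph{Step 1: Angular frequencies.} Let $1=\sum_{j\ge0}\Pi_j$ be a smooth Littlewood--Paley decomposition, with $\Pi_j$ localizing $(1-\Delta)^{1/2}$ to $[2^{j-1},2^{j+1}]$. We use the theorem of Coifman and Meyer \cite{CM}: if $Q$ ranges over a bounded set of pseudodifferential operators of class $S^1_{1,0}$ on a compact manifold, then $\|[Q,a]\|_{L^2\to L^2}\ls\|a\|_{W^{1,\infty}}$. Apply it to $\sum\pm2^j\Pi_j$ and to $\sum\pm\Pi_j\Omega$, and average over the signs. This gives
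\begin{equation}\label{CM}
\sum_j\Bigl(4^j|[\Pi_j,a]z|^2+|[\Pi_j,a]\Omega z|^2\Bigr)\ls\|a\|^2_{W^{1,\infty}(\Sph^{n-1})}|z|^2.
\end{equation}
Up to an error $O(\vt^\eta|Xz|)$, we can replace $X_\alpha k^{\alpha\beta}X_\beta z$ by $\sum_{\alpha\ne0}\tilde k^{\alpha\beta}X_\alpha X_\beta z$, where $\tilde k$ obeys \eqref{k1}. Call the resulting operator $\tilde{\mc P}$, and put $w_j=\Pi_jw$. Then
\[ \tilde{\mc P}w_j=F_j+\partial_sE_j,\qquad E_j=[\tilde k^{1\beta},\Pi_j]X_\beta w, \]
where $F_j=\Pi_j\tilde{\mc P}w+[\tilde k^{A\beta},\Pi_j]X_AX_\beta w-[\partial_s\tilde k^{1\beta},\Pi_j]X_\beta w$. By \eqref{k1} and \eqref{CM},
\[ \mc S_j:=|F_j|+2^j|E_j|+|w_j|+\vt^\eta|Dw_j|\quad\text{satisfies}\quad\sum_j\mc S_j^2\ls\mc S(w)^2. \]

\emph{Step 2: Freezing the parameters.} Fix $j$ and $t\ge s_1$. Put $L=2^j$, $x=s-t$, and
\[ \rho_0=c_\ell\exp\bigl(-3\sqrt{\ell^2+x^2}\bigr),\qquad\rho_1=\operatorname{sech}2x. \]
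Choose $c_\ell$ so that $\int\rho_0^2\,dx=1$, and $\ell\ge1$ so large that $\int\rho_0'^2\,dx\le\kappa^2$. Both weights are allowed in Lemma \ref{BI}. Define
\[ \mc F_t=\|e^{-|x|}\varpi\mc S_j\|,\qquad\mc N_t=\mc F_t+\lambda\|e^{-|x|}\varpi w_j\|+\|e^{-|x|}WDw_j\|. \]
We will prove, with $C$ independent of $\kappa$, that
\begin{equation}\label{goal}
\lambda\|\rho_0\Psi^{1/2}\sn w_j\|^2\le C\lambda^2\|\rho_0'\varpi w_j\|^2+C_\kappa\bigl(\mc F_t^2+\vt_0^\gamma\mc N_t^2\bigr).
\end{equation}
The lemma follows by integrating over $t\ge s_1$ and summing in $j$.

Let $\theta,\bar R_*,\bar\varpi,\bar W$ be the values of $\vt,R_*,\varpi,W$ at $s=t$. Since $\rho_0,\rho_1\ls e^{-2|x|}$, we may use the frozen weights $\bar\varpi,\bar W$ when bounding terms by $\mc F_t$ or $\mc N_t$. Put $I=\gamma^{-1}-8$ and $R_i=\theta^{-i\gamma}$ for $0\le i\le I$, so that $\theta R_I=\theta^{8\gamma}$. Directly from the definitions and $\beta<\frac12$,
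\begin{gather}
R/R_I\le\theta^\gamma\bar\varpi\bar W\qquad\text{for }R\le\bar R_*,\label{K1}\\
\theta\min(R,R_I)\le\min\bigl(\theta^{3\gamma}\bar\varpi\bar W,\ \theta^{-2\gamma}\bar W^2\bigr).\label{K2}
\end{gather}

\emph{Step 3: Low frequencies in $s$.} Let $T_\sigma$ be convolution in $s$ with $\sigma e^{-\sigma s}\mathbf 1_{s>0}$, so that $T_\sigma=(1+\sigma^{-1}\partial_s)^{-1}$. Put $\sigma_i=L/(\lambda R_i)$, and
\[ z_i=T_{\sigma_i}w_j\quad\text{if }\sigma_i\ge\theta^{-\gamma},\qquad z_i=0\quad\text{otherwise}. \]
Suppose $\sigma=\sigma_i\ge\theta^{-\gamma}$, and write $z=z_i$, $T=T_\sigma$. As $\sigma$ is large, $T$ is bounded in the norm $\|\rho\,\cdot\|$ for each weight $\rho(s,\tau)$ with $|\partial_s\log\rho|\le10$. All weights below are of this kind. We have $z_s=\sigma(w_j-z)$ and
\[ \tilde{\mc P}z=T(F_j+\partial_sE_j)+\sigma^{-1}T\bigl(\partial_s\tilde k^{\alpha\beta}X_\alpha X_\beta z\bigr). \]
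Here $T\partial_s=\sigma(1-T)$ with $\sigma\le L$. In the last term, $\sigma^{-1}X_1X_\beta z=X_\beta(w_j-z)$, while $\sigma^{-1}|X_AX_\beta z|\ls\lambda(R_i/R)|Xz|$. Thus $\mc S(z)\le A+B$, where for every such weight
\begin{equation}\label{AB}
\|\rho A\|\ls\|\rho\mc S_j\|,\qquad\|\rho B\|\ls\|\rho\lambda\Psi(R_i/R)Dw_j\|.
\end{equation}

Apply \eqref{B} with $\rho=\rho_0$ or $\rho_1$. Since $\lambda\sigma=L/R_i$ and $\sigma\ge\theta^{-\gamma}$,
\begin{equation}\label{mult}
\fm\ls\rho\,(R/R_i)\bigl(|\sn(w_j-z)|+\theta^\gamma|\sn z|\bigr).
\end{equation}
By \eqref{AB}, \eqref{mult} and \eqref{K0},
\[ \int\rho B\fm\ls\mc N_t\bigl(\|\rho(\lambda\Psi)^{1/2}\sn(w_j-z)\|+\theta^\gamma\mc N_t\bigr). \]
Put $q=R_I/R_i\ge1$. Where $R\ge\bar R_*/q$, we have $\bar\varpi^{-1}\le q^{1/2}$. Elsewhere we use \eqref{mult} and \eqref{K1}. This gives
\[ \int\rho A\fm\ls\mc F_t\,\|\bar\varpi^{-1}\fm\|\ls\mc F_t\bigl(q^{1/2}\|\fm\|+q\theta^\gamma\mc N_t\bigr). \]
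Consequently
\begin{equation}\label{piece}
\begin{aligned}
\|\fm\|^2+\lambda\|\rho\Psi^{1/2}Dz\|^2&\le2C_0\lambda^2\|\rho'z\|^2+C_\kappa q\bigl(\mc F_t^2+\theta^\gamma\mc N_t^2\bigr)\\
&\qquad+C_\kappa\mc N_t\|\rho(\lambda\Psi)^{1/2}\sn(w_j-z)\|.
\end{aligned}
\end{equation}
The same splitting in $R$, with $\lambda|z|\ls(R/R_i)|Dz|$ and \eqref{K1}, shows that $\lambda^2\|\rho z\|^2\ls q\mc N_t^2$. So the right side of \eqref{piece} is $O(q\mc N_t^2)$. In particular,
\begin{equation}\label{crude}
\theta R_i\lambda^2\|\rho_1\partial_sz_i\|^2\ls\theta^{8\gamma}\mc N_t^2,\qquad0\le i\le I.
\end{equation}

\emph{Step 4: The transversal part.} We claim that
\begin{equation}\label{trans}
\theta\|\rho_1\sn(w_j-z_I)\|^2\ls\theta^{2\gamma}\mc N_t^2.
\end{equation}
Put $z_{-1}=w_j$. It suffices to prove this bound for each $b=z_{i-1}-z_i$, $0\le i\le I$. First,
\begin{equation}\label{far}
\theta R_i\|\rho_1\sn b\|^2_{R\ge R_i}\ls\theta^{2\gamma}\mc N_t^2.
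\end{equation}
Indeed, if $\sigma_i\ge\theta^{-\gamma}$, then $b=\sigma_i^{-1}\partial_sz_i-\sigma_{i-1}^{-1}\partial_sz_{i-1}$, with the second term absent for $i=0$. On $\{R\ge R_i\}$ we have $|\sn b|\le2\lambda\sigma_i|b|$, and \eqref{crude} applies. If $\sigma_i<\theta^{-\gamma}$, then $|\sn b|^2\le2\theta^{-\gamma}\lambda|b||Db|$ on $\{R\ge R_i\}$, and \eqref{K2} applies.

For $i=0$, \eqref{far} is already the required bound. For $i\ge1$, use \eqref{In} with $\bar R=R_i$, multiplied by $\theta$. The first term is \eqref{far}. In the integral:
\begin{itemize}
\item the terms $A$ and $\lambda|b|$ give $O(\theta^{3\gamma}\mc N_t^2)$, by \eqref{K2};
\item the terms $B$ give $O(\theta R_i\lambda\|\rho_1\Psi^{1/2}Dw_j\|^2)=O(\theta^{8\gamma}\mc N_t^2)$, by \eqref{AB};
\item the term $\lambda|b_s|$ gives $O((\theta R_i)^{1/2}\lambda\|\rho_1b_s\|\,\theta^{-\gamma}\mc N_t)=O(\theta^{5\gamma/2}\mc N_t^2)$, by \eqref{K2} and \eqref{crude}.
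\end{itemize}
This proves \eqref{trans}. Since $\lambda\Psi\rho_0^2\ls\theta\rho_1^2$, we obtain
\begin{equation}\label{trans2}
\|\rho_0(\lambda\Psi)^{1/2}\sn(w_j-z_I)\|\ls\theta^\gamma\mc N_t.
\end{equation}

\emph{Step 5: The tangential part.} If $\sigma_I<\theta^{-\gamma}$, then $z_I=0$ and \eqref{goal} follows from \eqref{trans2}. Otherwise, use \eqref{piece} with $i=I$, $q=1$ and $\rho=\rho_0$. By \eqref{trans2}, its last term is $O(\theta^\gamma\mc N_t^2)$. For its first term,
\[ \lambda\|\rho_0'z_I\|\le\lambda\|\rho_0'w_j\|+3\sigma_I^{-1}\|\fm\|, \]
and the term with $\fm$ is absorbed. On $\{\varpi<1\}$, \eqref{K1} taken at $s$ in place of $t$ gives
\[ \lambda|w_j|\ls(R/R_I)|Dw_j|\le e^{|x|}\vt_0^\gamma\varpi W|Dw_j|. \]
Hence $\lambda^2\|\rho_0'w_j\|^2\le\lambda^2\|\rho_0'\varpi w_j\|^2+C_\kappa\vt_0^\gamma\mc N_t^2$. Together with \eqref{trans2}, this proves \eqref{goal}.
\end{proof}

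\subsection{Completion of the Proofs}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{carl1}]
By \eqref{ell} and \eqref{K0},
\[ \lambda^{1/2}\|\Psi^{1/2}Dw\|\ls Y+\|Ww_s\|+\mc F. \]
For large $\lambda$, Lemmas \ref{out} and \ref{mod} then give $\mc N\ls\mc F+Y$. In Lemma \ref{ang}, choose first $\kappa$ and then $\vt_0$ small. We get $\mc N\ls\mc F$. By \eqref{K0} and $\eta\ge12\gamma$, we have $\mc F\le\|\varpi\mc Pw\|+(\lambda^{-1}+\vt_0^\gamma)\mc N$, and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{carl2}]
Put $q=1-\eta$, so that $\lambda'=q\lambda$. Let $N=\partial_s+k^{1\beta}X_\beta$ and $\mc Q=\mc A-2\lambda N$. Then $e^hPe^{-h}w=\mc Qw+O(\lambda|w|)$, so it suffices to prove the estimate for $\mc Q$. We have $Ns=1$, $\operatorname{div}N=O(\delta\Psi)$ and $[X_\alpha,N]=O(\delta\Psi)X$. Integrating by parts,
\begin{multline*}
-\langle\mc Qw,\lambda Nw+\tfrac q2\lambda w\rangle=\int\Bigl[(2\lambda^2+q\lambda)|Nw|^2+(q+O(\Psi))\lambda^3|w|^2\\
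-\tfrac\lambda2\partial_sk^{\alpha\beta}X_\alpha wX_\beta w+O\bigl(\lambda^2|w||Nw|+\delta\lambda\Psi|Xw|^2\bigr)\Bigr].
\end{multline*}
For large $s_0$, the constant multiplying $\delta$ depends only on $n$. Use \eqref{k2}, and \eqref{ell} with weight $(\lambda\Psi)^{1/2}$. This gives
\[ \|\lambda Nw\|+\|\lambda^{3/2}w\|+\|(\lambda\Psi)^{1/2}Xw\|\ls\|\mc Qw\|. \]
It follows that $z=e^{-\eta s/2}w$ satisfies $\|\mc Az\|+\|z_s\|+\|\lambda z\|+\|\Psi^{1/2}Xz\|\ls\|\mc Qw\|$. Since $\lambda\Psi\gtrsim e^{-\eta s}/R$, also $\|R^{-1}\sn z\|\ls\|\mc Qw\|$. Now apply \eqref{I2} with $c=-\tanh\tau$, for which $c'-c\tanh\tau=1-2R^{-2}$, and then \eqref{ell} with $\rho=1$. We obtain $\|Dz\|^2\ls\|\mc Qw\|^2+\|\mc Qw\|\|Dz\|$, as required.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{half}}\label{sec:proof}

\subsection{Transformation of the Equation}

The metric $\hat g=fg/(4K)$ equals $ds^2-d\tau^2+(1-2\Psi)R^2\g+e$. Its inverse is
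\[ -X_0\otimes X_0+X_1\otimes X_1+\sum_AX_A\otimes X_A+k^{\alpha\beta}X_\alpha\otimes X_\beta. \]
By a Neumann series, $k$ is the sum of $2\Psi\delta^{AB}$ and a remainder which, for large $s$, obeys the bounds imposed on $e$, with $C_n\delta$ in place of $\delta$. Since $-2\partial_s\Psi\ge\Psi$ for large $s$, \eqref{k1} and \eqref{k2} hold. Dividing the inverse metric by $1-k^{00}$ or by $1+k^{11}$ preserves these bounds. So we may arrange either $k^{00}=0$ or $k^{11}=0$.

The volume form is $dV_g=Jf^{-1}r_*^{n-1}\,ds\,d\tau\,dy$, with $J\simeq1$ and $|XJ|\ls e^{-\eta s}$. Therefore
\[ 4Kf^{-1}\Box_g\phi=r_*^{1-n}X_\alpha\bigl(r_*^{n-1}\hat g^{\alpha\beta}X_\beta\phi\bigr)+O(e^{-\eta s}|X\phi|). \]
Put $\psi=r_*^{(n-1)/2}\phi$. In either normalization, \eqref{ineq} and \eqref{van} give
\begin{equation}\label{red}
|P\psi|\ls|\psi|+e^{-\eta s}|X\psi|,\qquad\|e^{Ns}\psi\|+\|e^{Ns}X\psi\|<\infty\quad\text{for all }N.
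\end{equation}
We apply the Carleman estimates to each component of $\psi$ and add. They extend to the non-compactly supported functions below by cutting off at large $s$ and $|\tau|$ and mollifying. The cutoff errors tend to zero because $\|Dw\|<\infty$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

\subsection{Improved Decay}

For large $\lambda\in\frac n2+\mathbb Z$, define $s_\lambda$ by $\lambda\Psi_0(s_\lambda)=\vt_0$. Put $w=e^{\lambda s}\chi(s-s_\lambda)\psi$. We have $e^{\lambda s}Pe^{-\lambda s}w=\mc Pw+O(\lambda\Psi|Dw|)$. So by \eqref{red},
\[ |\mc Pw|\ls|w|+\vt^\eta|Dw|+e^{\lambda s}\bigl(|\psi|+|X\psi|\bigr)\mathbf 1_{s_\lambda\le s\le s_\lambda+1}. \]
Apply Proposition \ref{carl1}. By \eqref{K0}, the first two terms are absorbed if $\vt_0$ is fixed small enough and $\lambda$ is large. Thus $\|WDw\|\ls e^{\lambda(s_\lambda+1)}$.

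On $s_\lambda+2\le s\le s_\lambda+3$ we have $W\ge\vt^{1/2}\gtrsim1$. So the $L^2$-norm of $(\psi,X\psi)$ on this slab is $O(e^{-\lambda})$. Now $\lambda\gtrsim e^{s_\lambda}/s_\lambda$, and these slabs cover all large $s$. It follows that, with $h=Me^{(1-\eta)s}$,
\begin{equation}\label{fast}
\|e^h\psi\|+\|e^hX\psi\|<\infty\qquad\text{for every }M.
\end{equation}

\subsection{Unique Continuation}

By \eqref{fast}, Proposition \ref{carl2} applies to $w=e^h\chi(s-s_0)\psi$. The terms $|w|+e^{-\eta s}(|Xw|+\lambda|w|)$ coming from \eqref{red} are absorbed if $s_0$ is large, independently of $M$. This leaves
\[ \|e^h\psi\|_{s\ge s_0+1}\ls e^{h(s_0+1)}. \]
Letting $M\to\infty$ gives $\psi=0$ for $s>s_0+1$, which proves Theorem \ref{main}.

For Theorem \ref{half}, \eqref{P0} gives $|P_0\psi|\ls|\psi|$. By \eqref{gap} and Plancherel's theorem, $\lambda\|e^{\lambda s}z\|\ls\|e^{\lambda s}P_0z\|$ for large $\lambda\in\frac n2+\mathbb Z$. Take $z=\tilde\chi(s)\psi$, where $\tilde\chi$ is supported in $\mc D_\omega$ and equals $1$ for $s\ge s'$. Absorb the potential and let $\lambda\to\infty$. Then $\psi=0$ for $s>s'$, and $s'$ is any level of $s$ in $\mc D_\omega$. \qed

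\section{Proof of Theorem \ref{sharp}}\label{sec:ex}

\subsection{Static Examples}

Put $\sigma=\log r$, and let $m=0$ in the Minkowski case. For static $\phi$,
\[ r^2\Box_g\phi=(1-2m/r)\phi_{\sigma\sigma}+(n-2)\phi_\sigma+\Delta\phi. \]
Moreover $r^{-2}\simeq fR^{-2}$ and $|X\phi|\simeq|\phi_\sigma|+R^{-1}|\Omega\phi|$.

For (a), take $\phi=e^{-h(\sigma)}$, with $h'\ge1$, $0\le h''\le1$ and $h'\to\infty$. Since $h'(\sigma)\le h'(s)+\log R+C$, we get $|\Box_g\phi|\ls fh'(s)^2\phi$. Choose $h$ with $h'(s)^2\ls\Theta(e^{2s})$.

For (b), we adapt the idea of \cite{AB94,Wo}. Let $Z_l(\alpha)$ be the zonal harmonic of degree $l$, as a function of the polar angle, with $Z_l(0)=1$. Applying $\partial_{x_1}$ to the harmonic function $r^{2-n-l}Z_l$, and then using the equation for $Z_l$, we find
\[ Z_{l+1}=\cos\alpha\,Z_l+\sin\alpha\,\frac{Z_l'}{l+n-2},\qquad\frac{Z_{l+1}'}{l+1}=-\sin\alpha\,Z_l+\cos\alpha\,\frac{Z_l'}{l+n-2}. \]
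This is a rotation. Hence $A_l=|Z_l|+|Z_l'|/l$ satisfies $0<A_l\ls1$ and $A_{l+1}\simeq A_l$ pointwise. Take $\chi\ge0$ smooth and supported in $(-1,1)$, with $\sum_l\chi(\sigma-l)=1$, and put
\[ \phi=e^{-\sigma^2/2}\sum_{l\ge1}i^l\chi(\sigma-l)Z_l. \]
For $l\le\sigma\le l+1$ at most two terms occur, one real and one imaginary. Since $\sigma^2-l^2=O(\sigma)$, for large $l$ we have
\[ r^2|\Box_g\phi|\ls\sigma e^{-\sigma^2/2}A_l\ls|\phi_\sigma|+|\Omega\phi|. \]
This proves (b).

\subsection{Less than Half of Null Infinity}

By scaling, take $\epsilon=-1$, so that the domain is $\mc D=\{r>|t|+2\}$. Write $j\Phi=(\Phi,\partial\Phi)\in\R^5$ and $\mc A_\varrho=\overline{\mc D}\cap\{\varrho\le r\le\varrho+1\}$.

\begin{lemma}\label{blocks}
For each $M$ and all sufficiently large $\varrho$, there is a smooth real solution of $\Box\Phi=0$ on $\R^{3+1}$ with $\|\Phi\|_{\mc C^k}\le C_{M,k}\varrho^{100}$ for all $k$, and
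\[ |j\Phi|\ge1\ \text{ on }\mc A_\varrho,\qquad|j\Phi|\le\varrho^{100}\min\bigl(1,(\varrho^{10}/r)^M\bigr)\ \text{ on }\mc D. \]
\end{lemma}

\begin{proof}
Choose $G_0,G_1\in\mc C_c^\infty(-1,1)$ with vanishing moments up to order $M$, such that $G_0(p)=1$ and $G_1(p)=p$ for $|p|\le\frac12$. For $G\in\{G_0,G_1\}$ and $a\in\mc C^\infty(\Sph^2)$, consider the free wave
\[ \Phi_{G,a}=\int_{\Sph^2}G(t-x\cdot\theta)a(\theta)\,d\theta=2\pi\int_{-1}^1G(t-r\mu)\sum_lP_l(\mu)a_l(x/r)\,d\mu. \]
Here $P_l$ are the Legendre polynomials and $a_l$ the harmonic components of $a$. On $\mc D$, the first $M$ primitives of $G$ vanish at $t\pm r$. Integrate by parts $M$ times and use $|P_l^{(M)}|\le l^{2M}$. Doing the same for $\partial\Phi_{G,a}$, we get $|j\Phi_{G,a}|\le C_Mr^{-M}\|a\|_{\mc C^{2M+2}}$ on $\mc D$.

Take a $\varrho^{-5}$-dense set of $O(\varrho^{10})$ points in $\Sph^2$. At each, place a bump $a\ge0$ of mass $1$ and radius $\varrho^{-5}$, so that $\|a\|_{\mc C^{2M+2}}\le C_M\varrho^{10M+20}$. Let $\Phi$ be the sum of all the resulting waves $\Phi_{G,a}$, with independent coefficients uniformly distributed in $[-1,1]$. For large $\varrho$, $j\Phi$ and its gradient are bounded by $\varrho^{11}$.

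Fix $(t,x)\in\mc A_\varrho$. The set $\{\theta:|t-x\cdot\theta|\le\frac12\}$ contains a cap of radius $1/(4\varrho)$. For a bump in this cap, $j\Phi_{G_0,a}=(1,0,0)$ and $j\Phi_{G_1,a}=(*,1,-\int\theta a)$ at $(t,x)$. Four of the points $\int\theta a$ span a tetrahedron of volume $\gtrsim\varrho^{-4}$. So five of these jets have determinant $\gtrsim\varrho^{-4}$. Conditioning on the other coefficients, the probability that $|j\Phi(t,x)|\le2\kappa$ is $O(\varrho^4\kappa^5)$.

A $\kappa\varrho^{-11}$-net of $\mc A_\varrho$ has $O(\varrho^{48}\kappa^{-4})$ points. For $\kappa=\varrho^{-53}$, some choice of coefficients therefore gives $|j\Phi|\ge\kappa$ on all of $\mc A_\varrho$. Divide $\Phi$ by $\kappa$.
\end{proof}

For $k\ge200$, let $\Phi_k$ be given by Lemma \ref{blocks} with $M=4(k+1)$ and $\varrho=\varrho_k$. The $\varrho_k$ are chosen inductively to increase very fast. Take $\chi$ smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and put
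\[ \phi_k=\varrho_k^{-2k}\Phi_k,\qquad\phi=\sum_{k\ge200}\chi(r-\varrho_{k+1})\,\phi_k. \]
The series converges in $\mc C^\infty$. For $k\ge10N$, we have $|j\phi_k|\le\varrho_k^{100-k}r^{-N}$ on $\mc D$. The remaining terms have bounded support in $r$, so $j\phi=O(r^{-N})$ on $\mc D$ for every $N$.

In $\mc D$, $\Box\phi$ is supported in the sets $\mc A_{\varrho_k}$, $k>200$. On $\mc A_{\varrho_k}$:
\begin{itemize}
\item $|j\phi_{k-1}|\le C_k\varrho_k^{-4k}$, with $C_k$ independent of $\varrho_k$;
\item $|j\phi_k|\ge\varrho_k^{-2k}$;
\item the jets of the later terms add up to at most $\frac14\varrho_k^{-2k}$.
\end{itemize}
Hence $|j\phi|\ge\frac12\varrho_k^{-2k}$ and $|\Box\phi|\le\varrho_k^{-k}|j\phi|$ there. Define $(V,a)=-\Box\phi\,j\phi/|j\phi|^2$ on these sets, and $(V,a)=0$ elsewhere. Then $\phi$ is the scalar counterexample in (c).

For the second example, let $\Phi$ in Lemma \ref{blocks} have five independent components, built from $G_0$ alone. The probability that $|\Phi(t,x)|\le2\kappa$ is then $O(\kappa^5)$. So the lower bounds above hold for $|\Phi|$ and $|\phi|$ themselves, and $|\Box\phi|\le\varrho_k^{-k}|\phi|$ on $\mc A_{\varrho_k}$. \qed

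\appendix
\section{The Metrics of Alexakis, Schlue and Shao}\label{app}

The metrics of \cite{ASS} have the form
\[ g=\mu\,du^2-4K\,du\,dv+\nu\,dv^2+r^2\gamma_{IJ}\,dy^Idy^J+c_{Iu}\,dy^Idu+c_{Iv}\,dy^Idv. \]
In the zero-mass case we first translate $u$ and $v$ as in \eqref{mink}. Write $O_1(G)$ for a function that is $O(G)$ together with its $\partial_s$, $\partial_\tau$ and $\Omega$ derivatives. The hypotheses of \cite{ASS} imply $\mu,\nu=O_1(r_*^{-3})$ and $c,\gamma_{IJ}-\g_{IJ}=O_1(r_*^{-1})$. Since $|u|,v\le r_*$, the terms with $\mu,\nu,c$ contribute $O_1(f^{1/2}/r_*)$ to $e$. It remains to compare $K^{-1}(r/r_*)^2\gamma_{IJ}$ with $(1-2\Psi)\g_{IJ}$.

In the zero-mass case, $r/r_*=1-\Psi$ and $K=1+O_1(r_*^{-2})$. The constant in the bound for $\gamma_{IJ}-\g_{IJ}$ is assumed small relative to $\epsilon$. So $g$ is admissible of type $(\mathbf M_0)$.

In the positive-mass case, $K=1-2m/r$ for a function $m\ge m_{\min}>0$. The function $r\simeq r_*$ is bounded on a level set of $r_*$, and
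\begin{gather*}
|\partial_um|+|\partial_vm|\ls r_*^{-2},\qquad|\Omega m|\ls r_*f^\eta,\qquad|\Omega r|\ls r_*^{-1},\\
\partial_vr,\ -\partial_ur=(1+2m/r)^{-1}+O(r_*^{-2}).
\end{gather*}
The first bound gives $m=m_0(y)+O(r_*^{-1})$. Integrating the last one gives $r=r_*-2m_0(y)\log r_*+O(1)$. The bound on $\Omega r$ then forces $m_0$ to be constant. With $\Psi=2m_0\log r_*/r_*$, we obtain
\begin{gather*}
r/r_*=1-\Psi+O_1(r_*^{-1}),\\
|K-1|+|\partial_sK|+|\partial_\tau K|\ls r_*^{-1},\qquad|\Omega K|\ls f^\eta.
\end{gather*}
Since $r_*^{-1}=o(\Psi)$, the metric is admissible of type $(\mathbf M_+)$ for small $\omega$. By \cite[Appendix A]{ASS}, this case includes the Kerr metrics.

\begin{thebibliography}{99}
\bibitem{ASc} S. Alexakis and V. Schlue, \emph{Non-existence of time-periodic vacuum spacetimes}, J. Differential Geom. \textbf{108} (2018), 1--62.
\bibitem{ASS} S. Alexakis, V. Schlue and A. Shao, \emph{Unique continuation from infinity for linear waves}, Adv. Math. \textbf{286} (2016), 481--544. Numbering refers to arXiv:1312.1989.
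\bibitem{AS} S. Alexakis and A. Shao, \emph{Global uniqueness theorems for linear and nonlinear waves}, J. Funct. Anal. \textbf{269} (2015), 3458--3499.
\bibitem{AB94} S. Alinhac and M. S. Baouendi, \emph{A counterexample to strong uniqueness for partial differential equations of Schr\"odinger's type}, Comm. Partial Differential Equations \textbf{19} (1994), 1727--1733.
\bibitem{AB95} S. Alinhac and M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. \textbf{220} (1995), 561--568.
\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978), no. 3, 177--202.
\bibitem{GS} S. Guisset and A. Shao, \emph{On counterexamples to unique continuation for critically singular wave equations}, arXiv:2308.03525.
\bibitem{Ho} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. Partial Differential Equations \textbf{8} (1983), 21--64.
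\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics: Non-relativistic Theory}, 3rd ed., Pergamon, 1977.
\bibitem{Pan} Y. Pan, \emph{Unique continuation for Schr\"odinger operators with singular potentials}, Comm. Partial Differential Equations \textbf{17} (1992), 953--965.
\bibitem{Reg} R. Regbaoui, \emph{Strong uniqueness for second order differential operators}, J. Differential Equations \textbf{141} (1997), 201--217.
\bibitem{To} R. Toal\'a-Enr\'iquez, \emph{Stationarity of asymptotically flat non-radiating electrovacuum spacetimes}, arXiv:1607.04882.
\bibitem{Wo} T. Wolff, \emph{A counterexample in a unique continuation problem}, Comm. Anal. Geom. \textbf{2} (1994), 79--102.
\end{thebibliography}

\end{document}
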